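\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}

\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[The two-point function of the multi-species $t$-PushTASEP]
{On the two-point function of the multi-species $t$-PushTASEP and ASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary correlation of two adjacent sites of a ring is known for
the multi-species asymmetric exclusion process and for
the inhomogeneous PushTASEP.
We determine the correlation of any two sites
for the inhomogeneous $t$-PushTASEP, whose stationary distribution includes both cases.
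It is a cancellation-free sum over tableaux with two columns,
and the coefficients are probabilities in a $t$-deformed P\'olya urn.
In particular the level sets of the species are negatively correlated at all distances.
The proof identifies a trace of $t$-deformed bosonic operators with
a product of transfer operators of the urn.
As an application we compute the scaling limit of the correlation at macroscopic distance,
which is the same for all $0\le t<1$.
\end{abstract}

\maketitle

{\small
\noindent{\it 2020 Math. Subj. Class.}
60K35, 82C23, 05E05.}
\medskip


\section{Introduction}

This article gives an exact formula for the joint distribution of
the species at two arbitrary sites in the stationary state of
the multi-species $t$-PushTASEP on a ring.

The multi-species asymmetric simple exclusion process (ASEP) is a Markov chain
in which neighboring particles of different species are exchanged
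at rate $1$ or $t$ according to their order.
Its stationary distribution on a ring is described by multiline queues \cite{FM, M}
and by a matrix product \cite{PEM}.
The matrix product has a deformation with one parameter $x_{p}$ for each site,
which leads to the Macdonald polynomials \cite{CGW, CMW}.
Ayyer, Martin and Williams \cite{AMW} showed that the deformed weights are stationary for
a process with long-range jumps, called the $t$-PushTASEP (see also \cite{ANP, AK1, AK2}).

These results give the probability of a whole configuration.
To obtain a correlation function one still has to sum over the unobserved sites.
For two adjacent sites this was carried out by Ayyer and Linusson \cite{AL}
when $t=0$ and $x_{p}=1$, and their formula proved a conjecture of Lam \cite{L}
on random walks in the affine Weyl group.
It was extended to general $x_{p}$ at $t=0$ by Ayyer and Martin \cite{AM},
and to general $t$ at $x_{p}=1$ by Pahuja \cite{P}.
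For non-adjacent sites there are results in the totally asymmetric case \cite{DJLS, AL},
on the infinite line \cite{AAV, DLS, M},
and for a single defect particle \cite{S}.
As far as we know, the two-point function on a finite ring with $t>0$
has remained undetermined at general distance,
and for general $x_{p}$ even at distance one.

Our aim is to compute it for all distances and all values of the parameters.
It suffices to treat $L$ particles with distinct ranks $1, \ldots , L$ on $L$ sites.
Let $w_{p}$ be the rank at the site $p$.
For $l\le k$ and $n\not=1$ the answer reads
\begin{align*}
\mathrm{Cov}\left(\mathbf{1}_{w_{1}\le l}, \mathbf{1}_{w_{n}\le k}\right)=
-\frac{x_{1}x_{n}}{e_{k}(x)e_{l}(x)}\sum_{T}b(T)\,x^{T}.
\end{align*}
Here $T$ runs over the tableaux with columns of length $k-1$ and $l-1$
whose entries are sites other than $1$ and $n$.
The coefficient $b(T)$ is the probability of drawing a black ball from an urn.
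The urn starts with one black ball and $k-l$ white balls,
and the entries of $T$ lying between $1$ and $n$ prescribe
when a ball is removed or added.
Since the other entries play no role, they sum up to a Schur polynomial.
The formula also shows that the covariance is never positive.

We prove more. The same urn produces the whole set $\{p \, | \, w_{p}\le k\}$,
conditioned on a block of consecutive sites having ranks at most $l$,
from two independent configurations of the single-species system.
A multiline queue also starts from independent rows, but its pairings wind around the ring,
whereas the urn visits each site once.
This makes the description suitable for asymptotics.
Correlations which involve three or more different levels are not treated here.

The plan of the article is the following.
Section \ref{sec:model} defines the process and its two-point function.
In Section \ref{sec:urn} we introduce the urn and express its weights by two transfer operators.
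In Section \ref{sec:boson} we recall the matrix product formula for two species.
The main theorem is stated and proved in Section \ref{sec:main}.
In Section \ref{sec:limit} we apply it to the ASEP on a large ring.

We write $[a, b]$ for the set of integers $p$ with $a\le p\le b$.
We set $[m]=1+t+\cdots +t^{m-1}$ with $[0]=0$ and $t^{0}=1$,
and denote by $\qbin{m}{j}$ the corresponding binomial coefficient.
For a set $S$ of sites, $x_{S}$ stands for $\prod_{p \in S}x_{p}$.
The elementary symmetric polynomial $e_{k}$ is zero for $k<0$,
and its variables are $x_{1}, \ldots , x_{L}$ unless others are indicated.
For $a\ge b$ we put $s_{a, b}=e_{a}e_{b}-e_{a+1}e_{b-1}$.
It is the Schur polynomial of the diagram with columns of length $a$ and $b$.


\section{The multi-species $t$-PushTASEP}\label{sec:model}

Fix an integer $L\ge 2$, a real number $t\ge 0$ and positive numbers $x_{1}, \ldots , x_{L}$.
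The sites $1, \ldots , L$ are placed clockwise on a ring.
A configuration is a permutation $w=(w_{1}, \ldots , w_{L})$ of $[1, L]$,
and $w_{p}$ is called the rank of the particle at $p$.
A particle is weaker than another if its rank is larger.

The particle at the site $p$ becomes active at rate $1/x_{p}$.
An active particle of rank $a<L$ jumps onto the $s$-th weaker particle,
counted clockwise from its own position,
with probability $t^{s-1}/[L-a]$.
The displaced particle then becomes active.
When the particle of rank $L$ becomes active, it is put on the site $p$ and the transition ends.

The chain is irreducible, and we denote its stationary distribution by $\mathbb{P}$.
For $t>0$ the probabilities $\mathbb{P}(w)$ are rational functions of $t$,
because the rates are rational and the set of possible transitions does not depend on $t$.
Define the level sets
\begin{align*}
W_{k}=\{p \in [1, L] \, | \, w_{p}\le k\} \qquad (0\le k\le L).
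\end{align*}
We use the following facts from \cite{AMW}.
\begin{enumerate}
\item If intervals of consecutive ranks are merged into species,
then $\mathbb{P}$ is mapped to the stationary distribution of the $t$-PushTASEP with repeated species.
\item For any subset $R \subset [1, L]$ with $k$ elements,
\begin{align}
\mathbb{P}(W_{k}=R)=x_{R}/e_{k}.
\label{eq:one-species}
\end{align}
\item If $x_{1}=\cdots =x_{L}=1$, then $\mathbb{P}$ is also stationary for the multi-species ASEP,
in which $w_{p}$ and $w_{p+1}$ are exchanged at rate $1$ if $w_{p}>w_{p+1}$ and at rate $t$ otherwise.
\end{enumerate}

The two-point function is
\begin{align*}
C_{l, k}(p, n)=\mathbb{P}(p \in W_{l}, \, n \in W_{k})-\mathbb{P}(p \in W_{l})\,\mathbb{P}(n \in W_{k}).
\end{align*}
Together with \eqref{eq:one-species} it determines the joint distribution of $w_{p}$ and $w_{n}$
by taking differences in $l$ and $k$.
By (1) it therefore determines that of the species at two sites for arbitrary multiplicities.
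It is zero if $l$ or $k$ is equal to $0$ or $L$.
Since we may interchange the two points and rotate the ring together with the parameters,
we assume from now on that
\begin{align*}
p=1, \qquad 1\le l\le k\le L-1.
\end{align*}


\section{The urn and its transfer operators}\label{sec:urn}

Consider an urn with $i$ black balls and $j$ white balls, where $i+j\ge 1$.
A draw gives a black ball or a white ball with the respective probabilities
\begin{align}
b(i, j)=\frac{t^{j}[i]}{[i+j]}, \qquad 1-b(i, j)=\frac{[j]}{[i+j]}.
\label{eq:draw}
\end{align}
This is the drawing rule of the $t$-deformed P\'olya urn (see \cite{GO}).
We will allow removals as well as additions.

\begin{defn}\label{def:urn}
Let $S$ and $S'$ be subsets of an interval $I$ of sites, and let $i, j\ge 0$.
The urn started from $(i, j)$ and driven by $(S, S')$ produces a random subset of $I$,
called the output, as follows.
Visit the sites $p \in I$ in increasing order.
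\begin{enumerate}
\item If $p$ belongs to both $S$ and $S'$, it is put in the output.
If it belongs to neither, it is left out.
The urn does not change.
\item If $p \in S\setminus S'$, draw a ball and remove it.
Put $p$ in the output if the ball is white.
\item If $p \in S'\setminus S$, draw a ball and return it with a new ball of the same color.
Put $p$ in the output if the ball is black.
\end{enumerate}
At the first moment when one of the colors is absent, the urn is frozen.
All later draws are declared white if there is no black ball at that moment, and black otherwise.
\end{defn}

Thus the output copies $S$ at a white draw and $S'$ at a black draw.
For $R \subset I$ we set
\begin{align}
H_{R}(i, j)=\sum_{S, S'}x_{S}\,x_{S'}\,
\mathrm{Prob}(\hbox{the output is $R$}),
\label{eq:def-H}
\end{align}
where the sum is over $S, S' \subset I$ with $|S|=|R|+i$ and $|S'|=|R|-j$.

We define two operators $\alpha$ and $\beta$ acting on functions on $\mathbb{Z}_{\ge 0}^{2}$ by
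\begin{align*}
(\alpha F)(i, j)&=b(i, j)F(i-1, j)+(1-b(i, j))F(i, j+1), \\
(\beta F)(i, j)&=b(i, j)F(i+1, j)+(1-b(i, j))F(i, j-1)
\end{align*}
for $(i, j)\not=(0, 0)$, and by
\begin{align*}
(\alpha F)(0, 0)=F(0, 1), \qquad (\beta F)(0, 0)=F(1, 0).
\end{align*}
A term with a negative argument has coefficient zero and is omitted.
Both operators fix the constant functions.
If the points with $ij=0$ are labeled by the integer $i-j$,
then on these points $\alpha$ and $\beta$ shift the argument by $-1$ and $+1$, respectively.

\begin{lem}\label{lem:comm}
We have $\alpha\beta-t\beta\alpha=1-t$.
\end{lem}

\begin{proof}
On the points with $ij=0$ both $\alpha\beta$ and $\beta\alpha$ act as the identity.
Let $i, j\ge 1$ and put $g=i+j$.
Both $(\alpha\beta F)(i, j)$ and $(\beta\alpha F)(i, j)$ are linear combinations of
$F(i-1, j-1)$, $F(i, j)$ and $F(i+1, j+1)$.
The coefficients of the first and the last value are
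\begin{align*}
&\frac{t^{j}[i][j]}{[g][g-1]}, \quad \frac{t^{j+1}[i][j]}{[g][g+1]} && \hbox{for $\alpha\beta$}, \\
&\frac{t^{j-1}[i][j]}{[g][g-1]}, \quad \frac{t^{j}[i][j]}{[g][g+1]} && \hbox{for $\beta\alpha$}.
\end{align*}
Hence $((\alpha\beta-t\beta\alpha)F)(i, j)$ is a multiple of $F(i, j)$.
Taking $F=1$ shows that the factor is $1-t$.
\end{proof}

Let $\mathcal{A}=\mathbb{C}\langle \mathsf{a}, \mathsf{b}\rangle$ be the free algebra on two generators.
For $R \subset I$ we define $X_{R} \in \mathcal{A}$ by
\begin{align*}
X_{R}=\prod_{p \in I}X_{R, p}, \qquad
X_{R, p}=\left\{
\begin{array}{ll}
x_{p}^{2}+x_{p}\mathsf{b} & (p \in R) \\
1+x_{p}\mathsf{a} & (p \not\in R),
\end{array}
\right.
\end{align*}
where $p$ increases from left to right in the product.
Let $\delta$ be the indicator function of the point $(0, 0)$.

\begin{defn}
For $i, j\ge 0$ the linear functional $h_{i, j}$ on $\mathcal{A}$ is given by
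\begin{align*}
h_{i, j}(X(\mathsf{a}, \mathsf{b}))=\left(X(\alpha, \beta)\,\delta\right)(i, j).
\end{align*}
\end{defn}

\begin{prop}\label{prop:H=h}
For any $R \subset I$ and $i, j\ge 0$ we have $H_{R}(i, j)=h_{i, j}(X_{R})$.
If $ij=0$, the common value is
\begin{align}
x_{R}\,e_{|R|+i-j}(x_{p}; \, p \in I).
\label{eq:boundary}
\end{align}
\end{prop}

\begin{proof}
Suppose that $ij=0$.
The urn is frozen from the start, and the output is $S$ if $i=0$ and $S'$ otherwise.
Summing over the other set we get \eqref{eq:boundary} for $H_{R}(i, j)$.
Since $\alpha$ and $\beta$ act as shifts, $h_{i, j}(X_{R})$ is the coefficient of $\zeta^{j-i}$ in
\begin{align*}
\prod_{p \in R}(x_{p}^{2}+x_{p}\zeta)\prod_{p \in I\setminus R}(1+x_{p}\zeta^{-1})=
x_{R}\,\zeta^{|R|}\prod_{p \in I}(1+x_{p}\zeta^{-1}),
\end{align*}
which is also \eqref{eq:boundary}.

For $i, j\ge 1$ we use induction on $|I|$.
Both sides are zero if $I$ is empty.
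Otherwise let $p$ be the first site of $I$,
and regard $R'=R\setminus\{p\}$ as a subset of $I\setminus\{p\}$.
If $p \in R$, there are three possibilities at $p$.
The site lies in $S\cap S'$, or it lies in $S\setminus S'$ and a white ball is removed,
or it lies in $S'\setminus S$ and a black ball is added.
In each case the remaining parts of $S$ and $S'$ have the sizes required in \eqref{eq:def-H}
for $R'$ and the new state of the urn.
Therefore
\begin{align*}
H_{R}(i, j)=((x_{p}^{2}+x_{p}\beta)H_{R'})(i, j).
\end{align*}
If $p \not\in R$, then $p$ lies in neither set, or a black ball is removed, or a white ball is added.
This gives $H_{R}(i, j)=((1+x_{p}\alpha)H_{R'})(i, j)$ and completes the induction.
\end{proof}


\section{The $t$-deformed bosons and the matrix product}\label{sec:boson}

In this section we assume that $0\le t<1$.
On the vector space with basis $|m\rangle \, (m\ge 0)$ define
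\begin{align*}
a|m\rangle=(1-t^{m})|m-1\rangle, \qquad
a^{*}|m\rangle=|m+1\rangle, \qquad
K|m\rangle=t^{m}|m\rangle.
\end{align*}
These operators satisfy
\begin{align}
aa^{*}-ta^{*}a=1-t, \qquad aK=tKa, \qquad Ka^{*}=ta^{*}K.
\label{eq:boson}
\end{align}
The trace of a word in $a, a^{*}$ and $K$ converges if $K$ occurs in it.
Set
\begin{align*}
A_{0}(x)=1+xa, \qquad A_{1}(x)=xK, \qquad A_{2}(x)=x^{2}+xa^{*}.
\end{align*}

Suppose that $l<k$.
Define $\eta=(\eta_{1}, \ldots , \eta_{L})$ by $\eta_{p}=2$ on $W_{l}$,
$\eta_{p}=1$ on $W_{k}\setminus W_{l}$ and $\eta_{p}=0$ elsewhere.
By \cite{AMW} the distribution of $\eta$ is proportional to the ASEP polynomials at $q=1$,
and the matrix product formula of \cite{CGW} for these polynomials gives the following result
(see also \cite{AK1}).

\begin{thm}\label{thm:matrix-product}\cite{AMW, CGW}
There is a constant $\gamma$ such that
\begin{align*}
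\mathbb{P}(\eta=\nu)=\gamma\,\mathrm{Tr}\left(A_{\nu_{1}}(x_{1})\cdots A_{\nu_{L}}(x_{L})\right)
\end{align*}
for every word $\nu$ with $l$ letters $2$, $k-l$ letters $1$ and $L-k$ letters $0$.
\end{thm}

The value of $\gamma$ will be found in the course of the proof.

\begin{defn}
For $i\ge 0$ and $j\ge 1$ the linear functional $\psi_{i, j}$ on $\mathcal{A}$ is given by
\begin{align*}
\psi_{i, j}(X(\mathsf{a}, \mathsf{b}))=(1-t^{j})\,\mathrm{Tr}\left((a^{*})^{i}X^{(j)}\right),
\end{align*}
where $X^{(j)}$ is the coefficient of $z^{j}$ in $X(a, a^{*}+zK)$.
\end{defn}

\begin{prop}\label{prop:P=psi}
Let $0\le c\le l<k$, and let $R$ be a subset of $I=[c+1, L]$ with $k-c$ elements.
Then
\begin{align*}
&\mathbb{P}\left([1, c] \subset W_{l}, \, W_{k}=[1, c]\cup R\right) \\
&\qquad {}=\frac{\gamma\,x_{1}\cdots x_{c}}{1-t^{k-l}}
\sum_{i=0}^{c}e_{c-i}(x_{1}, \ldots , x_{c})\,\psi_{i, k-l}(X_{R}).
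\end{align*}
\end{prop}

\begin{proof}
The event consists of the words which are equal to $2$ on $[1, c]$, are equal to $0$ on $I\setminus R$,
and have exactly $k-l$ letters $1$ on $R$, the others being $2$.
Apply Theorem \ref{thm:matrix-product} and use
$A_{2}(x)+zA_{1}(x)=x^{2}+x(a^{*}+zK)$ together with
\begin{align*}
A_{2}(x_{1})\cdots A_{2}(x_{c})=x_{1}\cdots x_{c}\sum_{i=0}^{c}e_{c-i}(x_{1}, \ldots , x_{c})(a^{*})^{i}.
\end{align*}
\end{proof}


\section{Main theorem and its proof}\label{sec:main}

\subsection{Main theorem}

Let $S$ and $S'$ be independent random subsets of $[1, L]$
distributed as $W_{k}$ and $W_{l}$, respectively (see \eqref{eq:one-species}).
Fix $0\le c\le l$.
On the event $[1, c] \subset S'$, start the urn with
$|[1, c]\setminus S|$ black balls and $k-l$ white balls,
and drive it by $(S, S')$ on the interval $[c+1, L]$.
Let $\mathcal{R}$ be the union of $[1, c]$ and the output.

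\begin{thm}\label{thm:main}
For any $t\ge 0$, any positive $x_{1}, \ldots , x_{L}$ and any subset $Q \subset [1, L]$,
\begin{align}
\mathbb{P}\left([1, c] \subset W_{l}, \, W_{k}=Q\right)=
\mathrm{Prob}\left([1, c] \subset S', \, \mathcal{R}=Q\right).
\label{eq:main}
\end{align}
\end{thm}

Before turning to the proof we derive the two-point function from the case $c=1$.
For $2\le n\le L$, let $\mathcal{T}_{n}$ be the set of pairs $(U, U')$ of subsets of $[2, L]\setminus\{n\}$
such that $|U|=k-1$, $|U'|=l-1$ and
\begin{align}
|U\cap [p, L]|\ge |U'\cap [p, L]| \qquad \hbox{for all $p$}.
\label{eq:tableau}
\end{align}
If $U$ and $U'$ are written as two decreasing columns,
this condition says that the rows are weakly decreasing.
Hence the sum of $x_{U}x_{U'}$ over $\mathcal{T}_{n}$ is
$s_{k-1, l-1}$ in the variables other than $x_{1}$ and $x_{n}$.
Start the urn from $(1, k-l)$ and drive it by $(U, U')$ on $[2, n-1]$.
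We denote by $b_{n}(U, U')$ the probability that one further draw is black.

\begin{cor}\label{cor:two-point}
For $1\le l\le k\le L-1$ and $2\le n\le L$,
\begin{align}
C_{l, k}(1, n)=-\frac{x_{1}x_{n}}{e_{k}e_{l}}
\sum_{(U, U') \in \mathcal{T}_{n}}b_{n}(U, U')\,x_{U}\,x_{U'}.
\label{eq:two-point}
\end{align}
\end{cor}

\begin{proof}
Theorem \ref{thm:main} and the independence of $S$ and $S'$ give
\begin{align}
C_{l, k}(1, n)=\mathrm{E}\left[\mathbf{1}_{1 \in S'}
\left(\mathbf{1}_{n \in \mathcal{R}}-\mathbf{1}_{n \in S}\right)\right].
\label{eq:cov-R}
\end{align}
If $1 \in S$, there is no black ball and $\mathcal{R}=S$.
Otherwise $\mathcal{R}$ copies $S'$ instead of $S$ at $n$ with probability $b_{n}(S, S')$.
After deleting the site $1$ from $S'$ we obtain
\begin{align*}
C_{l, k}(1, n)=\frac{x_{1}}{e_{k}e_{l}}\sum_{S, S'}x_{S}\,x_{S'}\,b_{n}(S, S')
\left(\mathbf{1}_{n \in S'}-\mathbf{1}_{n \in S}\right),
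\end{align*}
where $S, S' \subset [2, L]$, $|S|=k$ and $|S'|=l-1$.

Put $g_{p}=|S\cap [p+1, L]|-|S'\cap [p+1, L]|$.
It starts from $g_{1}=k-l+1$ and changes by at most one at each step.
Until the urn is frozen it is the number of balls after the visit to $p$.
Suppose that $g_{p}=0$ for some $p<n$, and take the least such $p$.
The urn is frozen by that time.
Hence exchanging $S$ and $S'$ on $[p+1, L]$ preserves $b_{n}(S, S')$,
as well as the sizes and the monomial, while it changes the sign of the last factor.
Thus these terms cancel.

In the remaining terms $g_{p}\ge 1$ for all $p<n$.
Fix $S$ and $S'$ on $[2, n-1]$, and let $\kappa>\kappa'$ be the numbers of their elements in $[n, L]$.
The sum over these elements is
\begin{align*}
x_{n}(e_{\kappa}e_{\kappa'-1}-e_{\kappa-1}e_{\kappa'})=-x_{n}\,s_{\kappa-1, \kappa'},
\end{align*}
where the symmetric polynomials are in $x_{n+1}, \ldots , x_{L}$.
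Expand the Schur polynomial into tableaux, and adjoin their two columns to
$S\cap [2, n-1]$ and $S'\cap [2, n-1]$ to form $U$ and $U'$.
The inequalities $g_{p}\ge 1$ become \eqref{eq:tableau} for $p\le n$,
and we arrive at \eqref{eq:two-point}.
\end{proof}

\begin{cor}\label{cor:negative}
The function $C_{l, k}(1, n)$ is non-positive for all $n\not=1$.
If $t\le 1$ and $n-2\le k-l$, then
\begin{align*}
-C_{l, k}(1, n)\le t^{\,k-l-n+2}\,\frac{x_{1}x_{n}}{e_{k}e_{l}}\,s_{k-1, l-1}(x_{p}; \, p\not=1, n).
\end{align*}
\end{cor}

\begin{proof}
The first claim is clear from \eqref{eq:two-point}.
For the second, note that at most $n-2$ white balls are removed
and that $b(i, j)\le t^{j}$.
\end{proof}

\begin{ex}\label{ex:small}
Put $m=k-l$.
For adjacent sites no ball is added or removed, and
\begin{align*}
C_{l, k}(1, 2)=-\frac{t^{m}}{[m+1]}\,\frac{x_{1}x_{2}\,s_{k-1, l-1}(x_{3}, \ldots , x_{L})}{e_{k}e_{l}}.
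\end{align*}
When all $x_{p}$ are equal to one, it becomes
\begin{align*}
C_{l, k}(1, 2)=-\frac{(m+1)t^{m}}{[m+1]}\,\frac{l(L-k)}{L^{2}(L-1)}.
\end{align*}
The cases treated in \cite{AL, AM, P} are those of adjacent sites with $t=0$ or with all $x_{p}=1$.
For $n=3$ and $m\ge 1$ we find that
\begin{align*}
-\frac{e_{k}e_{l}}{x_{1}x_{3}}\,C_{l, k}(1, 3)&=
\frac{t^{m}}{[m+1]}\left(s_{k-1, l-1}+x_{2}^{2}\,s_{k-2, l-2}\right)+
\frac{t^{m-1}}{[m+1]}\,x_{2}\,s_{k-2, l-1} \\
&\quad {}+\frac{t^{m+1}[m]+t^{2m}[2]}{[m+1][m+2]}\,x_{2}\,s_{k-1, l-2},
\end{align*}
where the Schur polynomials are in $x_{4}, \ldots , x_{L}$.
In general $C_{l, k}(1, n)$ involves at most $(n-1)^{2}$ Schur polynomials in $x_{n+1}, \ldots , x_{L}$,
however large the ring is.
\end{ex}

\begin{rem}
Ayyer and Kuniba \cite{AK2} study the $t$-PushTASEP in which each site holds $d$ particles.
By their fusion formula, its stationary distribution for $0<t<1$ is obtained from the one above
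on $dL$ sites, with parameters $x_{p}, tx_{p}, \ldots , t^{d-1}x_{p}$ in the $p$-th block,
by forgetting the order inside each block.
Count the particles above one level at one site and those above another level at a different site.
The covariance of these two numbers is a sum of $d^{2}$ expressions of the form \eqref{eq:two-point}.
In particular it is non-positive for every capacity.
\end{rem}

\subsection{Two properties shared by $h_{i, j}$ and $\psi_{i, j}$}

We deduce Theorem \ref{thm:main} from the equality of the two functionals.
Whenever $\psi_{i, j}$ appears, it is understood that $0\le t<1$.

\begin{prop}\label{prop:ideal}
The functionals $h_{i, j}$ and $\psi_{i, j}$ vanish on the two-sided ideal of $\mathcal{A}$
generated by $\mathsf{a}\mathsf{b}-t\,\mathsf{b}\mathsf{a}-(1-t)$.
\end{prop}

\begin{proof}
For $h_{i, j}$ this is Lemma \ref{lem:comm}.
For $\psi_{i, j}$ note that \eqref{eq:boson} gives
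$a(a^{*}+zK)-t(a^{*}+zK)a=1-t$ identically in $z$.
\end{proof}

Modulo this ideal, $\mathcal{A}$ is spanned by the ordered words $\mathsf{b}^{p}\mathsf{a}^{r}$.
Set
\begin{align*}
u_{p}(i, j)=\qbin{p}{j}\bigg/\qbin{p+i}{j} \quad (p\ge j), \qquad
u_{p}(i, j)=0 \quad (p<j).
\end{align*}

\begin{prop}\label{prop:ordered}
Let $i, p, r\ge 0$ and $j\ge 1$.
For $F=h_{i, j}$ and for $F=\psi_{i, j}$ we have
\begin{align}
F(\mathsf{b}^{p}\mathsf{a}^{r})=\left\{
\begin{array}{ll}
u_{p}(i, j) & (r=p+i-j) \\
0 & (\hbox{otherwise}).
\end{array}
\right.
\label{eq:ordered}
\end{align}
\end{prop}

It is proved in the next two subsections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Summed over all $Q$, both sides of \eqref{eq:main} give $\mathbb{P}([1, c] \subset W_{l})$.
It is therefore enough to consider $Q=[1, c]\cup R$ with $R \subset [c+1, L]$ and $|R|=k-c$.
Classify the set $S$ by the number $i=|[1, c]\setminus S|$.
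By \eqref{eq:def-H} and Proposition \ref{prop:H=h}, the right hand side of \eqref{eq:main} is
\begin{align}
\frac{x_{1}\cdots x_{c}}{e_{k}e_{l}}\sum_{i=0}^{c}e_{c-i}(x_{1}, \ldots , x_{c})\,h_{i, k-l}(X_{R}).
\label{eq:rhs}
\end{align}
If $k=l$, it is equal to $x_{Q}/e_{k}$ by \eqref{eq:boundary},
in agreement with \eqref{eq:one-species}.

Let $l<k$ and $0\le t<1$.
Propositions \ref{prop:ideal} and \ref{prop:ordered} show that $\psi_{i, k-l}=h_{i, k-l}$.
The case $c=0$ of Proposition \ref{prop:P=psi} then reads
\begin{align*}
\mathbb{P}(W_{k}=R)=\frac{\gamma\,x_{R}\,e_{l}}{1-t^{k-l}}.
\end{align*}
Thus $\gamma=(1-t^{k-l})/(e_{k}e_{l})$, and
Proposition \ref{prop:P=psi} says that the left hand side of \eqref{eq:main} is equal to \eqref{eq:rhs}.
Both are rational in $t$ for $t>0$, so the equality extends to $t\ge 1$.
\end{proof}

\subsection{Proof for $h_{i, j}$}

By induction on $r$, the function $\alpha^{r}\delta$ is the indicator function of the point $(r, 0)$.
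Indeed $\alpha$ never lowers the second argument, and $b(r, 0)=1$ for $r\ge 1$.
Each application of $\beta$ raises the difference of the two arguments by one.
Hence $h_{i, j}(\mathsf{b}^{p}\mathsf{a}^{r})$ is zero unless $r=p+i-j$.
In that case it is equal to $(\beta^{p}u_{0})(i, j)$,
because $u_{0}$ is the indicator function of the set $\{j=0\}$.
So it remains to show that $\beta u_{p-1}=u_{p}$ for $p\ge 1$.

At the points with $j=0$ both sides are equal to one,
and at those with $j>p$ both are zero.
If $1\le j\le p$, then
\begin{align*}
u_{p-1}(i, j-1)=\frac{[p+i]}{[p]}\,u_{p}(i, j), \qquad
u_{p-1}(i+1, j)=\frac{[p-j]}{[p]}\,u_{p}(i, j).
\end{align*}
By \eqref{eq:draw} the claim is reduced to
\begin{align*}
[j][p+i]+t^{j}[i][p-j]=[p][i+j].
\end{align*}
After multiplication by $(1-t)^{2}$ each side becomes $1-t^{p}-t^{i+j}+t^{p+i+j}$.
This proves \eqref{eq:ordered} for $h_{i, j}$.

\subsection{Proof for $\psi_{i, j}$}

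Since $Ka^{*}=ta^{*}K$, the $t$-binomial theorem gives
\begin{align*}
(a^{*}+zK)^{p}=\sum_{j=0}^{p}\qbin{p}{j}z^{j}(a^{*})^{p-j}K^{j}.
\end{align*}
Thus $\psi_{i, j}(\mathsf{b}^{p}\mathsf{a}^{r})$ is zero for $p<j$, and otherwise
\begin{align*}
\psi_{i, j}(\mathsf{b}^{p}\mathsf{a}^{r})=(1-t^{j})\qbin{p}{j}
\mathrm{Tr}\left((a^{*})^{p+i-j}K^{j}a^{r}\right).
\end{align*}
The operator has no diagonal entries unless $r=p+i-j$.
In that case the trace is
\begin{align*}
\sum_{m\ge 0}t^{jm}\prod_{s=1}^{r}(1-t^{m+s})=
\frac{\prod_{s=1}^{r}(1-t^{s})}{\prod_{s=0}^{r}(1-t^{j+s})}=
\frac{1}{1-t^{j}}\qbin{r+j}{j}^{-1},
\end{align*}
where we used $\sum_{m\ge 0}\qbin{m+r}{r}y^{m}=\prod_{s=0}^{r}(1-yt^{s})^{-1}$.
Since $r+j=p+i$, we obtain \eqref{eq:ordered} for $\psi_{i, j}$.
This completes the proof of Proposition \ref{prop:ordered} and of Theorem \ref{thm:main}.


\section{The ASEP on a large ring}\label{sec:limit}

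In this section $x_{1}=\cdots =x_{L}=1$, so that $S$ and $S'$ are uniformly distributed.
We take $c=1$, and write $\mathbf{P}$ and $\mathbf{E}$ for the probability and the expectation
conditioned on the event $1 \in S'\setminus S$, which has probability $l(L-k)/L^{2}$.
Set
\begin{align*}
i_{n}&=|\mathcal{R}\cap [1, n]|-|S\cap [1, n]|, \\
j_{n}&=k-l+|S'\cap [1, n]|-|\mathcal{R}\cap [1, n]|,
\end{align*}
and $g_{n}=i_{n}+j_{n}=|S\cap [n+1, L]|-|S'\cap [n+1, L]|$.
Let $\tau$ be the first $n$ with $i_{n}j_{n}=0$.
For $n\le \tau$ the pair $(i_{n}, j_{n})$ is the state of the urn after the visit to $n$.

Condition on everything that happens on $[1, n]$, where $n<L$.
Let $B_{n}$ be the probability that the next draw is black,
and let $\pi_{n}^{+}$ and $\pi_{n}^{-}$ be the probabilities that
$n+1$ lies in $S'\setminus S$ and in $S\setminus S'$.
Then $\pi_{n}^{-}-\pi_{n}^{+}=g_{n}/(L-n)$.
Hence the conditional mean of $i_{n+1}-i_{n}$ is $-B_{n}g_{n}/(L-n)$.
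The equality \eqref{eq:cov-R}, which is valid for $n=1$ as well, now gives
\begin{align}
\sum_{p=1}^{n}C_{l, k}(1, p)&=\frac{l(L-k)}{L^{2}}\,\mathbf{E}[i_{n}],
\label{eq:sum-cov} \\
C_{l, k}(1, n+1)&=-\frac{l(L-k)}{L^{2}(L-n)}\,\mathbf{E}[B_{n}g_{n}].
\label{eq:point-cov}
\end{align}

\subsection{Fixed distance}

\begin{cor}\label{cor:local}
Let $0<t<1$ and $n\ge 1$.
Suppose that $L \to \infty$ with $l/L \to \rho$ and $k/L \to \rho'$, where $0<\rho<\rho'<1$.
Then $C_{l, k}(1, 1+n) \to 0$ and
\begin{align*}
C_{l, k}(1, 1-n) \to -\rho(1-\rho')(\rho'-\rho)\,\mathrm{E}\left[1-t^{I_{n-1}}\right].
\end{align*}
Here sites are read modulo $L$, and $I_{0}, I_{1}, \ldots$ is the Markov chain with $I_{0}=1$
which moves from $i$ to $i+1$ with probability $\rho(1-\rho')(1-t^{i})$,
moves to $i-1$ with probability $\rho'(1-\rho)(1-t^{i})$, and stays at $i$ otherwise.
\end{cor}

\begin{proof}
The first limit follows from \eqref{eq:point-cov} and $B_{n}\le t^{k-l-n+1}$.
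The reflection of the ring turns the ASEP with parameter $t$ into that with parameter $t^{-1}$,
up to a change of the time scale.
For the parameter $t^{-1}$ the probability of a black draw is $(1-t^{i})/(1-t^{i+j})$,
which tends to $1-t^{i}$ as $j \to \infty$.
On a fixed number of sites, $S$ and $S'$ converge to independent Bernoulli sequences
with densities $\rho'$ and $\rho$, and $g_{n}/(L-n) \to \rho'-\rho$.
Now apply \eqref{eq:point-cov}.
\end{proof}

These limits describe the stationary multi-species ASEP on $\mathbb{Z}$.
For that system adjacent sites are treated in \cite{AAV},
and a construction by queues is given in \cite{M}.

\subsection{Macroscopic distance}

Next we let the distance be of order $L$ and the difference of the levels be of order $\sqrt{L}$.

\begin{thm}\label{thm:scaling}
Fix $0\le t<1$.
Suppose that $L \to \infty$ with
\begin{align*}
\frac{k}{L} \to \rho \in (0, 1), \qquad
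\frac{k-l}{\sqrt{2\rho(1-\rho)L}} \to \theta \in (0, \infty), \qquad
\frac{n}{L} \to s \in (0, 1).
\end{align*}
Then
\begin{align*}
\sum_{p=1}^{n}C_{l, k}(1, p) \to \rho(1-\rho)(1-s)
\left\{1+\int_{0}^{s/(1-s)}\mathrm{erf}\Bigl(\frac{\theta}{\sqrt{2v}}\Bigr)\,dv\right\}.
\end{align*}
In particular the limit does not depend on $t$.
\end{thm}

We need the following uniform estimate.

\begin{lem}\label{lem:L2}
If $0\le t<1$, then $\mathbf{E}[i_{\min(n, \tau)}^{2}]\le 1+2(1-t)^{-3}$ for all $n$.
\end{lem}

\begin{proof}
On the event $p<\tau$ we have $i_{p}, j_{p}\ge 1$, $\pi_{p}^{-}\ge \pi_{p}^{+}$ and $B_{p}\le t^{j_{p}}\le t$.
The conditional mean of $i_{p+1}^{2}-i_{p}^{2}$ is therefore
\begin{align*}
B_{p}\left\{\pi_{p}^{+}(2i_{p}+1)-\pi_{p}^{-}(2i_{p}-1)\right\}\le 2\pi_{p}^{+}t^{j_{p}},
\end{align*}
and that of $t^{j_{p+1}}-t^{j_{p}}$ is
\begin{align*}
(1-B_{p})(1-t)\,t^{j_{p}-1}\left(\pi_{p}^{-}-t\pi_{p}^{+}\right)\ge (1-t)^{3}\pi_{p}^{+}t^{j_{p}}.
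\end{align*}
Hence $i_{p}^{2}-2(1-t)^{-3}t^{j_{p}}$, stopped at $\tau$, is a supermartingale.
The claim follows because $i_{1}=1$ and $0\le t^{j_{p}}\le 1$ for $p\le \tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
Put $Y_{p}=i_{p}-B_{p}g_{p}$.
The formula for the conditional mean of $i_{p+1}-i_{p}$ implies that
\begin{align}
\frac{\mathbf{E}[i_{n}]}{L-n}=\frac{1}{L-1}+\sum_{p=1}^{n-1}\frac{\mathbf{E}[Y_{p}]}{(L-p)(L-p-1)}.
\label{eq:telescope}
\end{align}
If $p\ge \tau$, then either $B_{p}=i_{p}=0$, or $B_{p}=1$ and $j_{p}=0$.
In both cases $Y_{p}=0$.
If $p<\tau$, then $-\sup_{j\ge 1}jt^{j}\le Y_{p}\le i_{p}$.
By Lemma \ref{lem:L2} the second moment of $Y_{p}$ is bounded uniformly in $L$ and $p$.

Let $M_{p}=\min_{1\le r\le p}g_{r}$ and $\varepsilon_{L}=L\,t^{L^{1/4}-1}$, and note that $\varepsilon_{L} \to 0$.
Let $Z$ be the event that a black ball is drawn at some site $r+1$ with $M_{r}>L^{1/4}$.
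Before the first black draw we have $i_{r}=1$ and $j_{r}=g_{r}-1$,
and so $\mathbf{P}(Z)\le \varepsilon_{L}$.
If $M_{p}>L^{1/4}$ and $Z$ does not occur, then $|Y_{p}-1|\le \varepsilon_{L}$.
If $M_{p}\le 0$, then $\tau\le p$ and $Y_{p}=0$.
The Cauchy--Schwarz inequality gives
\begin{align}
\left|\mathbf{E}[Y_{p}]-\mathbf{P}(M_{p}>0)\right|\le
\varepsilon_{L}+D\left\{\varepsilon_{L}+\mathbf{P}(0<M_{p}\le L^{1/4})\right\}^{1/2}
\label{eq:Y}
\end{align}
with a constant $D$ depending only on $t$.

We apply the invariance principle for sampling without replacement \cite[Theorem 24.1]{B}
to the independent sets $S$ and $S'$.
It shows that $g_{\lfloor uL\rfloor}/\sqrt{2\rho(1-\rho)L}$ converges in law, as a process in $u$,
to a standard Brownian bridge from $\theta$ to $0$ on the unit interval.
The bridge can be written as $(1-u)(\theta+\mathsf{W}_{v})$,
where $v=u/(1-u)$ and $\mathsf{W}$ is a standard Brownian motion.
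For $0<u<1$ its minimum up to time $u$ has no atom at zero.
By the reflection principle this minimum is positive with probability
$\mathrm{Prob}(|\mathsf{W}_{v}|<\theta)=\mathrm{erf}(\theta/\sqrt{2v})$.
Thus \eqref{eq:Y} yields
\begin{align*}
\mathbf{E}[Y_{\lfloor uL\rfloor}] \to \mathrm{erf}(\theta/\sqrt{2v}).
\end{align*}
Multiply \eqref{eq:telescope} by $L-n$ and use bounded convergence and $dv=du/(1-u)^{2}$.
Substituting the result into \eqref{eq:sum-cov}, we obtain the theorem.
\end{proof}


\begin{thebibliography}{AMW}

\bibitem[ANP]{ANP}
A.~Aggarwal, M.~Nicoletti and L.~Petrov,
Colored interacting particle systems on the ring: stationary measures from Yang--Baxter equation,
arXiv:2309.11865.

\bibitem[AAV]{AAV}
G.~Amir, O.~Angel and B.~Valk\'o,
The TASEP speed process,
{\it Ann. Probab.} {\bf 39} (2011), 1205--1242.

\bibitem[AK1]{AK1}
A.~Ayyer and A.~Kuniba,
Multispecies inhomogeneous $t$-PushTASEP from antisymmetric fusion,
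arXiv:2503.00829.

\bibitem[AK2]{AK2}
A.~Ayyer and A.~Kuniba,
Multispecies inhomogeneous $t$-PushTASEP with general capacity,
arXiv:2602.17179.

\bibitem[AL]{AL}
A.~Ayyer and S.~Linusson,
Correlations in the multispecies TASEP and a conjecture by Lam,
{\it Trans. Amer. Math. Soc.} {\bf 369} (2017), 1097--1125.

\bibitem[AM]{AM}
A.~Ayyer and J.~B.~Martin,
The inhomogeneous multispecies PushTASEP: dynamics and symmetry,
arXiv:2310.09740.

\bibitem[AMW]{AMW}
A.~Ayyer, J.~Martin and L.~Williams,
The inhomogeneous $t$-PushTASEP and Macdonald polynomials at $q=1$,
{\it Ann. Inst. Henri Poincar\'e D} (2025), arXiv:2403.10485.

\bibitem[B]{B}
P.~Billingsley,
{\it Convergence of probability measures},
Wiley, New York, 1968.

\bibitem[CGW]{CGW}
L.~Cantini, J.~de~Gier and M.~Wheeler,
Matrix product formula for Macdonald polynomials,
{\it J. Phys. A} {\bf 48} (2015), 384001.

\bibitem[CMW]{CMW}
S.~Corteel, O.~Mandelshtam and L.~Williams,
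From multiline queues to Macdonald polynomials via the exclusion process,
{\it Amer. J. Math.} {\bf 144} (2022), 395--436.

\bibitem[DJLS]{DJLS}
B.~Derrida, S.~A.~Janowsky, J.~L.~Lebowitz and E.~R.~Speer,
Exact solution of the totally asymmetric simple exclusion process: shock profiles,
{\it J. Stat. Phys.} {\bf 73} (1993), 813--842.

\bibitem[DLS]{DLS}
B.~Derrida, J.~L.~Lebowitz and E.~R.~Speer,
Shock profiles for the asymmetric simple exclusion process in one dimension,
{\it J. Stat. Phys.} {\bf 89} (1997), 135--167.

\bibitem[FM]{FM}
P.~A.~Ferrari and J.~B.~Martin,
Stationary distributions of multi-type totally asymmetric exclusion processes,
{\it Ann. Probab.} {\bf 35} (2007), 807--832.

\bibitem[GO]{GO}
A.~Gnedin and G.~Olshanski,
A $q$-analogue of de Finetti's theorem,
{\it Electron. J. Combin.} {\bf 16} (2009), R78.

\bibitem[L]{L}
T.~Lam,
The shape of a random affine Weyl group element and random core partitions,
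{\it Ann. Probab.} {\bf 43} (2015), 1643--1662.

\bibitem[M]{M}
J.~B.~Martin,
Stationary distributions of the multi-type ASEP,
{\it Electron. J. Probab.} {\bf 25} (2020), no.~43.

\bibitem[P]{P}
N.~Pahuja,
Correlations in the multispecies PASEP on a ring,
preprint (2023).

\bibitem[PEM]{PEM}
S.~Prolhac, M.~R.~Evans and K.~Mallick,
The matrix product solution of the multispecies partially asymmetric exclusion process,
{\it J. Phys. A} {\bf 42} (2009), 165004.

\bibitem[S]{S}
T.~Sasamoto,
One-dimensional partially asymmetric simple exclusion process on a ring with a defect particle,
{\it Phys. Rev. E} {\bf 61} (2000), 4980--4990.

\end{thebibliography}

\end{document}
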